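\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\setlist[enumerate]{label=(\arabic*),leftmargin=*}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\bI{\mathbb I}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\fI{\mathfrak i}
\def\nd{\mathrm d}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\lra{\longrightarrow}
\def\om{\omega}
\def\Om{\Omega}
\def\de{\delta}
\def\la{\lambda}
\def\ze{\zeta}
\def\prt{\partial}
\def\w{\wedge}
\def\wt#1{\widetilde{#1}}
\def\ov#1{\overline{#1}}
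\def\lr#1{\langle#1\rangle}

\begin{document}

\title{Smoothing Simple Crossings Symplectic Varieties\\ without Regularizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Farajzadeh Tehrani, McLean, and Zinger proved that a simple crossings symplectic variety
is smoothable exactly when the normal bundle of its singular locus is trivial,
and that a homotopy class of trivializations determines their smoothing up to deformation.
Their proof rests on a theory of compatible symplectic tubular neighborhoods.
We give a short proof that does without this theory.
The total space is the zero set of a section of a vector bundle,
and its symplectic form is given by one global formula.
The argument also removes the compactness hypothesis from the statement about smooth fibers.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro_sec}

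Smoothing a union of simple pieces is a basic way of producing new spaces,
both in algebraic geometry and in symplectic topology.
The symplectic sum of \cite{Gf,MW} does this for two symplectic manifolds that share
a divisor with dual normal bundles.
Its local model is the passage from $z_1z_2=0$ to $z_1z_2=\la$.
Gromov \cite[p343]{Gr} suggested that there should also be a multifold sum,
for which the model is $z_1\cdots z_N=\la$.
In complex geometry, such a smoothing with a smooth total space can exist only if
a certain line bundle over the singular locus is trivial.
This is the $d$-semistability condition of~\cite{F}, and it is not sufficient there~\cite{PP}.

Farajzadeh Tehrani, McLean, and Zinger defined simple crossings (or \textsf{SC})
symplectic varieties in~\cite{FMZ1}.
They showed in \cite[Theorem~2.7]{FMZ2} that the topological version of $d$-semistability
is necessary and sufficient for smoothing such a variety; see~\cite{FMZ3} for an overview.
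Their proof, the only one we know of, starts from \cite[Theorem~2.17]{FMZ1}.
That theorem deforms the symplectic form until all strata have mutually compatible
standard neighborhoods, called regularizations.
A second induction over the strata adapts the trivialization to these neighborhoods.
The total space is then glued from one chart per stratum,
and a 2-form is interpolated between the charts.

We prove the theorem without putting anything into a normal form.
Let $X=X_1\cup\ldots\cup X_N$ be the variety and $\om$ its symplectic form.
There are three steps.
\begin{enumerate}
\item The trivialization yields line bundles $L_1,\ldots,L_N$ over~$X$ with sections~$s_i$
and a trivialization~$\Phi$ of their tensor product.
These embed $X$ into a large manifold.
A partition of unity there provides equations for a submanifold~$\cZ$ that contains $X$
as a divisor.
\item We extend $\om$ to an arbitrary closed form $\wt\om$ on~$\cZ$ and set
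\begin{equation}\label{intro_e}
\Om=\wt\om+\frac12\sum_{i=1}^N\nd\big(h_i\Im(\ov{s_i}\nabla s_i)\big),
\qquad \pi=\Phi(s_1\otimes\ldots\otimes s_N).
\end{equation}
The function $h_i\ge0$ is large along~$X_i$ and decays slowly away from it.
A single estimate in linear algebra, Lemma~\ref{lin_lmm}, shows that at the points of~$X$
the form $\Om$ is nondegenerate on every limit of tangent spaces to the fibers of~$\pi$.
\item The fibers of $\pi$ are therefore symplectic near~$X$.
After a rescaling of~$\pi$, they are also all deformation equivalent.
\end{enumerate}
Nothing is assumed to be compact.
We thus also obtain the strengthening anticipated in \cite[Remark~4.6]{FMZ2}.
No result of \cite{FMZ1,FMZ2} is used.
Apart from textbook differential topology, we need only two facts about sheaves,
stated in Section~\ref{ext_subs}.

Several of the ingredients have a history.
McLean \cite[Lemma~5.5]{M} observed that positively intersecting divisors remain so
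when a nonnegative multiple of a normal area form is added to the symplectic form.
Together with slowly decaying cutoffs, this underlies the deformations
in~\cite[Section~5]{M} and~\cite{FMZ1}, which make the divisors orthogonal.
Standard neighborhoods of orthogonal divisors are also constructed in~\cite{Gu}.
We use the same kind of deformation, but apply it to all divisors at once,
on the total space, and do not aim for orthogonality.
Gaining nondegeneracy by making one part of a form dominate goes back to
Thurston~\cite{T}, and was adapted to singular fibrations by Gompf~\cite{Gf2}.
The tuple $((L_i,s_i),\Phi)$ is a smooth analogue of the logarithmic structures
of \cite{KN,K}.
Our proof of necessity is essentially that of \cite[Section~5.1]{FMZ2}.

Section~\ref{main_sec} contains the definitions and the statement.
Step~(1) is carried out in Section~\ref{thick_sec},
and steps~(2) and~(3) in Section~\ref{constr_sec}.
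We assemble the proof of the theorem in Section~\ref{crit_sec}.

\section{Main theorem}\label{main_sec}

We write $[N]=\{1,\ldots,N\}$, $\bI=[0,1]$, and $\fI=\sqrt{-1}$,
and denote by $\D\subset\C$ the open unit disk.
Manifolds need not be compact, and a closed submanifold is one that is closed as a subset.
All paths are smooth and parametrized by~$\bI$.

\subsection{Preliminaries}\label{prelim_subs}

The next two definitions are from~\cite{FMZ1}.

\begin{dfn}\label{SCD_dfn}
A finite transverse collection $\{V_i\}$ of closed codimension~2 submanifolds of
a symplectic manifold is an \textsf{SC symplectic divisor} if each
$V_J=\bigcap_{j\in J}V_j$ is symplectic, and its symplectic orientation equals
its orientation as the intersection of the symplectically oriented~$V_j$.
\end{dfn}

\begin{dfn}\label{SCC_dfn}
An \textsf{$N$-fold SC symplectic configuration} consists of manifolds~$X_I$,
for nonempty $I\subset[N]$, and symplectic forms $\om_i$ on~$X_i$, for $i\in[N]$, such that
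\begin{enumerate}
\item $\{X_{ij}\}_{j\ne i}$ is an SC symplectic divisor in $(X_i,\om_i)$,
and $X_I=\bigcap_{j\in I-i}X_{ij}$ whenever $\{i\}\subsetneq I$;
\item $\om_i$ and $\om_j$ have the same restriction to~$X_{ij}$.
\end{enumerate}
Gluing the $X_i$ along the $X_{ij}$ gives a space~$X$.
With $\om=(\om_i)_{i\in[N]}$, the pair $(X,\om)$ is the associated
\textsf{SC symplectic variety}, and $\om$ is an \textsf{SC symplectic structure} on~$X$.
\end{dfn}

We fix such a variety for the rest of the paper.
Its connected components can be treated separately, so we assume that
all $X_i$ have the same dimension~$2n$.
We call the manifolds $X_I$ the \textsf{strata} and let
$$X_{\prt}=\bigcup_{i\ne j}X_{ij},\qquad X_i^c=\bigcup_{j\ne i}X_j,\qquad
I(x)=\{i\in[N]:x\in X_i\}.$$
A \textsf{smooth} function, form, vector bundle, or section over a union of strata
is a collection of such objects over these strata that match over the intersections.
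Two SC symplectic structures are \textsf{deformation equivalent} if
a path of SC symplectic structures joins them.
They then induce the same orientations on the strata.

Let $(Y,D)$ be one of the following:
\begin{enumerate}[label=(\alph*)]
\item a manifold and a closed co-oriented submanifold of codimension~2;
\item $Y=X_i^c$ and $D=X_i\cap X_i^c=\bigcup_{j\ne i}X_{ij}$.
\end{enumerate}
In both cases $D$ has an oriented normal plane bundle~$\cN$.
In case~(b), it consists of the normal bundles of $X_{ij}$ in~$X_j$.
Over $X_{ijk}$, these are identified with the normal bundle of $X_{ijk}$ in~$X_{jk}$,
and the identifications preserve orientations by Definition~\ref{SCD_dfn}.

\begin{dfn}\label{pair_dfn}
A \textsf{defining pair} for $(Y,D)$ is a smooth complex line bundle $L\lra Y$
with a smooth section~$s$ such that $s^{-1}(0)=D$ and
the derivative $\nabla s:\cN\lra L|_D$ is an orientation-preserving isomorphism.
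\end{dfn}

By Lemma~\ref{pair_lmm}, defining pairs exist, and any two are related by
a canonical homotopy class of line bundle isomorphisms.
The bundle $\cO_{X_i^c}(X_i)$ of \cite[Section~2.1]{FMZ2}, with its tautological section,
is a defining pair in case~(b).
Choose any defining pairs $(L_i,s_i)$ over the spaces~$X_i^c$.
The \textsf{normal bundle of the singular locus} is
$$\cO_{X_{\prt}}(X)=\bigotimes_{i=1}^NL_i\big|_{X_{\prt}}.$$
This bundle and the set of homotopy classes of its trivializations
depend on $\om$ only through the orientations of the strata.

\subsection{Statement}\label{state_subs}

\begin{dfn}[{\cite[Definition~2.6]{FMZ2}}]\label{fibr_dfn}
Let $(\cZ,\Om)$ be a symplectic manifold and $\Delta\subset\C$ a disk around~$0$.
A smooth surjection $\pi:\cZ\lra\Delta$ is a \textsf{nearly regular symplectic fibration} if
\begin{enumerate}
\item $\pi^{-1}(0)$ is the union of an SC symplectic divisor $\{X_i\}_{i\in[N]}$ in $(\cZ,\Om)$;
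\item $\pi$ is a submersion away from the pairwise intersections of the~$X_i$;
\item $\Om$ is nondegenerate on $\pi^{-1}(\la)$ for all $\la\ne0$.
\end{enumerate}
\end{dfn}

We then call $(\cZ,\Om,\pi)$ a \textsf{smoothing} of the SC symplectic variety
$(\pi^{-1}(0),\Om|_{\pi^{-1}(0)})$.
The variety $(X,\om)$ is \textsf{smoothable} if $(X,\om')$ has a smoothing
for some $\om'$ deformation equivalent to~$\om$.

Two smoothings with central fiber~$X$ have \textsf{deformation equivalent germs}
if some neighborhoods of~$X$ in them can be identified, by a diffeomorphism fixing~$X$,
so that the two pairs $(\Om,\pi)$ are joined by a path of pairs satisfying (1)--(3).
Two symplectic manifolds are \textsf{deformation equivalent} if they can be identified
so that a path of symplectic forms joins their forms.

\begin{thm}\label{main_thm}
An SC symplectic variety $(X,\om)$ is smoothable if and only if $\cO_{X_{\prt}}(X)$
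is trivializable.
For each homotopy class~$\hbar$ of trivializations, the construction below produces
a smoothing $(\cZ,\Om,\pi)$ with $\Om|_X$ deformation equivalent to~$\om$.
The deformation equivalence classes of its germ and of its smooth fibers
depend only on~$\hbar$ and the deformation equivalence class of~$\om$.
\end{thm}

This is \cite[Theorem~2.7]{FMZ2}, except that the claim about smooth fibers
is made there only for compact~$X_{\prt}$.

\subsection{An example}\label{eg_subs}

The linear case shows why $\om$ has to be deformed and what the second term
in~\eqref{intro_e} achieves.
Let $X=\{z_1z_2z_3=0\}\subset\C^3$.
Let $\wt\om$ be the $(1,1)$-form of the Hermitian matrix with diagonal entries~$1$
and all other entries~$a$, where $-1<a<-\frac12$.
The principal minors are $1$, $1-a^2$, and $(1-a)^2(1+2a)$.
Thus, $\om=\wt\om|_X$ is an SC symplectic structure, while $\wt\om^3<0$.
A 2-form at the triple point is determined by its restrictions to the three hyperplanes,
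so $(X,\om)$ itself has no smoothing.

Adding $h\sum_j\frac{\fI}2\nd z_j\w\nd\ov{z}_j$ with $h\ge0$ keeps
the restriction to~$X$ an SC symplectic structure.
For large~$h$, the sum is K\"ahler, and all fibers of $z_1z_2z_3$ are symplectic.

\section{Thickenings}\label{thick_sec}

This section is purely topological.
We construct the total space of the smoothing as a smooth manifold
and show that its germ depends only on~$\hbar$.

\subsection{Extensions and defining pairs}\label{ext_subs}

We say that $X$ is \textsf{locally linear} in a manifold~$M$ if it is a closed subset
and each of its points has a chart on~$M$ in which the $X_i$ through that point
are coordinate subspaces.
The next lemma and its proof apply equally to open subsets of~$X$.

\begin{lmm}\label{ext_lmm}
Suppose $W\subset Y$ are unions of strata, or $W=X$ is locally linear in a manifold~$Y$.
\begin{enumerate}
\item Every smooth section over~$W$ of a smooth vector bundle over~$Y$ extends over~$Y$,
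with support in any given neighborhood of its support.
If $Y$ is a manifold, then forms and paths of forms on~$X$ also extend.
\item The space $Y$ admits smooth partitions of unity.
\item Every smooth vector bundle over~$W$ embeds into a trivial bundle
and extends over a neighborhood of~$W$ in~$Y$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $W_1,\ldots,W_l\subset\R^m$ be coordinate subspaces and $p_a:\R^m\lra W_a$ the projections.
Let $\eta_a$ be forms on~$W_a$, defined near~$0$, that agree on the intersections.
If a form $\eta$ restricts to $\eta_b$ for all $b<a$, then
\begin{equation}\label{ext_e}
\eta+p_a^*\big(\eta_a-\eta|_{W_a}\big)
\end{equation}
restricts to $\eta_b$ for all $b\le a$, because $p_a(W_b)=W_a\cap W_b$.
The $\eta_a$ thus have a common extension, given by a linear formula.
A partition of unity and a cutoff now give~(1) if $Y$ is a manifold.
Otherwise, we extend over one stratum at a time.
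The part of the stratum on which the section is already defined
is locally a union of coordinate subspaces, so the same argument applies.
Extending bump functions from the strata and squaring them gives~(2).

Let $E$ be a bundle over~$W$.
Over each stratum, $E^*$ is spanned by finitely many sections.
Their extensions over~$W$ embed $E$ into a trivial bundle.
Extend the orthogonal projection onto~$E$ to a function on~$Y$ with values in
self-adjoint matrices.
Near~$W$, its eigenvalues avoid~$\frac12$, and the eigenspaces with eigenvalues
above~$\frac12$ span an extension of~$E$.
\end{proof}

Let $(L,s)$ and $(L',s')$ be defining pairs for $(Y,D)$.
We call a smooth homomorphism $u:L\lra L'$ \textsf{aligned} if every point of~$Y$
has a neighborhood~$U$ such that $\Re(us/s')$ is bounded below on $U-D$
by a positive constant.
Letting the point approach~$D$ in a normal direction, we obtain
\begin{equation}\label{align_e}
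\Re\big(u\nabla s(v)\big/\nabla s'(v)\big)>0\qquad\forall~v\in\cN,~v\ne0.
\end{equation}
In particular, $u$ is an isomorphism.

\begin{lmm}\label{pair_lmm}
Let $(Y,D)$ be as in Definition~\ref{pair_dfn}.
\begin{enumerate}
\item There is a defining pair for $(Y,D)$.
\item Any two defining pairs $(L,s)$ and $(L',s')$ admit an aligned isomorphism.
\item All isomorphisms $u:L\lra L'$ for which $us/s'$ has a continuous logarithm on $Y-D$
are homotopic.
\end{enumerate}
\end{lmm}

The condition in~(3) holds for aligned isomorphisms and is preserved by
compositions and inverses.
It defines the canonical homotopy class mentioned after Definition~\ref{pair_dfn}.

\begin{proof}
(1) A metric turns $\cN$ into a complex line bundle.
Extend it to a line bundle~$L$ over a neighborhood~$U$ of~$D$.
Near each $x\in D$, there is a section of~$L$ that vanishes on~$D$ and
has normal derivative equal to the identity at~$x$.
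In case~(b), we choose it on $X_{I(x)-i}$, extend it by zero over~$D$,
and apply Lemma~\ref{ext_lmm}.
A partition of unity then gives a section~$s$ that vanishes on~$D$ and has
normal derivative everywhere within~$\frac12$ of the identity.
Shrink $U$ so that $s^{-1}(0)=D$, and use $s$ to glue $L$ to the trivial bundle over $Y-D$.

(2) Alignment is a convex condition, so it suffices to find $u$ near each point~$x$.
If $x\notin D$, take $u=s'/s$.
If $x\in D$, view $s$ and $s'$ as functions by means of local frames.
Both derivatives preserve orientations, so
$\nd s=a\,\nd s'+b\,\nd\ov{s'}$ on~$\cN_x$ with $|a|>|b|$.
Since $s$ vanishes on~$D$, we have $s=as'+b\ov{s'}+o(|s'|)$ near~$x$.
For $u=1/a$, this gives $\Re(us/s')\ge1-|b/a|-o(1)$.

(3) The ratio of two such isomorphisms is a map $Y\lra\C^*$ with a logarithm on $Y-D$.
A submanifold of codimension~2 is nowhere dense and does not locally disconnect.
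The logarithm thus extends uniquely over each stratum of~$Y$, and so over~$Y$.
\end{proof}

We will use two standard facts about sheaves of a paracompact Hausdorff space;
see \cite[Chapter~II, Section~3]{Go}.
\begin{enumerate}[label=(S\arabic*)]
\item A section of a sheaf over a closed subset extends over a neighborhood of this subset.
\item If $0\lra\cA^0\lra\cA^1\lra\ldots$ is an exact sequence of fine sheaves,
then the sequence of global sections is exact.
\end{enumerate}

\subsection{Existence of thickenings}\label{exist_subs}

\begin{dfn}\label{thick_dfn}
A \textsf{thickening} of~$X$ consists of
\begin{enumerate}
\item a manifold $\cZ$ of dimension $2n+2$ that contains the $X_i$ as a transverse collection
of closed submanifolds, with intersections~$X_I$;
\item complex line bundles $L_i\lra\cZ$ with sections $s_i$, transverse to the zero section,
such that $s_i^{-1}(0)=X_i$ and $(L_i,s_i)$ restricts to a defining pair over~$X_i^c$;
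\item a trivialization $\Phi:L_1\otimes\ldots\otimes L_N\lra\C$.
\end{enumerate}
Its \textsf{class} is the homotopy class of the trivialization $\Phi|_{X_{\prt}}$
of $\cO_{X_{\prt}}(X)$.
\end{dfn}

In a \textsf{path of thickenings}, $\cZ$ and the $L_i$ are fixed, while
the sections $s_i^t$ and the trivialization~$\Phi^t$ vary.
We freely replace $\cZ$ by smaller neighborhoods of~$X$.

\begin{prp}\label{exist_prp}
Every homotopy class $\hbar$ of trivializations of $\cO_{X_{\prt}}(X)$
is the class of a thickening.
\end{prp}

\begin{proof}
Let $(L_i,s_i)$ be defining pairs over the spaces~$X_i^c$ and $\Phi\in\hbar$
a smooth trivialization.
Over~$X_i$, define
$$L_i=\bigotimes_{j\ne i}L_j^*,\qquad s_i=0.$$
Over $X_i\cap X_i^c\subset X_{\prt}$, the trivialization $\Phi$ identifies this bundle with
the given one.
We obtain smooth line bundles $L_i$ over all of~$X$, with sections $s_i$
such that $s_i^{-1}(0)=X_i$.
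The tautological trivializations of $\bigotimes_jL_j$ over the~$X_i$
all agree with $\Phi$ over~$X_{\prt}$, and so extend $\Phi$ over~$X$.

\emph{An embedding.}
By Lemma~\ref{ext_lmm}, we can assume that $L_i\subset X\times\C^{m+1}$.
By the same lemma and the Whitney embedding theorem, there is a smooth map $f:X\lra\R^{m'}$
that restricts to a proper embedding of each~$X_j$.
Let $\gamma=\{(\ell,v):v\in\ell\}$ be the total space of the tautological line bundle
over~$\mathbb{CP}^m$, and define
$$\iota:X\lra M=\R^{m'}\times\gamma^N,\qquad
\iota(x)=\big(f(x),(L_i|_x,s_i(x))_{i\in[N]}\big).$$
The $i$-th copy of $\gamma$ provides a line bundle over~$M$ with a tautological section.
They pull back to $(L_i,s_i)$, and we denote them in the same way.
The zero sets $D_i\subset M$ of these sections form a transverse collection,
and $\iota^{-1}(D_i)=X_i$.
If $\iota(x)=\iota(x')$, then $I(x)=I(x')$, and so $x=x'$ by the choice of~$f$.
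We thus view $X$ as a closed subset of~$M$.

Let $x\in X$ and $I=I(x)$.
Choose coordinates $(w,y,z)$ on~$M$ centered at~$x$ as follows.
The components of $z\in\C^I$ are the sections $s_i$ in local frames,
and $w$ restricts to coordinates on~$X_I$.
For $j\in I$, the functions $w$ and $(z_i)_{i\in I-j}$ restrict to coordinates on~$X_j$.
Hence, $X_j$ is the graph of a function $y=g_j(w,z)$ over $\{z_j=0\}$.
Over $\{z_j=z_k=0\}$, the graphs of $g_j$ and $g_k$ are both~$X_{jk}$.
By~\eqref{ext_e}, the $g_j$ have a common extension~$g$.
After replacing $y$ by $y-g(w,z)$, we have
\begin{equation}\label{chart_e}
D_j=\{z_j=0\},\qquad X_j=\{y=0,\ z_j=0\}\qquad\forall~j\in I.
\end{equation}
In particular, $X$ is locally linear in~$M$.

\emph{Equations for $\cZ$.}
Let $E_j$ be the normal bundle of $X_j$ in~$D_j$.
By~\eqref{chart_e}, $E_j$ and $E_k$ both restrict over $X_{jk}$ to
the normal bundle of $X_{jk}$ in $D_j\cap D_k$.
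They thus form a smooth vector bundle $E$ over~$X$, which we extend over
a neighborhood of~$X$ in~$M$.
We seek a section $\sigma$ of~$E$ such that
\begin{equation}\label{sigma_e}
\sigma|_X=0\quad\text{and}\quad
\nabla\sigma:TD_j|_{X_j}\lra E_j~~\text{is the quotient map for every}~j.
\end{equation}
In a chart~\eqref{chart_e}, extend the frame $(\prt/\prt y_a)$ of $E|_X$
to a frame $(e_a)$ of~$E$.
The section $\sum_ay_ae_a$ then satisfies~\eqref{sigma_e}.
These conditions are preserved by convex combinations with smooth coefficients,
so a partition of unity provides $\sigma$ on a neighborhood of~$X$.

In each chart, $\prt\sigma/\prt y$ is invertible at~$x$.
Near~$x$, the set $\sigma^{-1}(0)$ is therefore a graph over the $(w,z)$-space.
It contains~$X$, and so meets $D_j$ exactly in $X_j$, which is its hyperplane $\{z_j=0\}$.
Let $\cZ$ be a small neighborhood of~$X$ in~$\sigma^{-1}(0)$.
With the restrictions of $(L_i,s_i)$, it satisfies (1) and~(2) in Definition~\ref{thick_dfn}.
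Finally, $\Phi$ extends over~$\cZ$ by Lemma~\ref{ext_lmm},
and the extension is a trivialization near~$X$.
\end{proof}

\subsection{Uniqueness of thickenings}\label{uniq_subs}

\begin{prp}\label{uniq_prp}
Let $(\cZ^k,(L_i^k,s_i^k),\Phi^k)$, with $k=0,1$, be thickenings of the same class.
One can identify neighborhoods of~$X$ in $\cZ^0$ and $\cZ^1$ by a diffeomorphism fixing~$X$,
and identify $L_i^0$ with $L_i^1$ over them,
so that the two thickenings are joined by a path of thickenings.
\end{prp}

\begin{proof}
Choose aligned isomorphisms $u_i:L_i^0\lra L_i^1$ over the spaces~$X_i^c$.
Since the classes agree,
\begin{equation}\label{Phig_e}
\Phi^1\circ(u_1\otimes\ldots\otimes u_N)=\mathrm e^g\,\Phi^0
\end{equation}
over $X_{\prt}$ for some smooth function~$g$.
Extend $g$ over~$X$, and define $u_i$ over $X_i$ by~\eqref{Phig_e}.
The $u_i$ are now defined over~$X$, and \eqref{Phig_e} holds over~$X$.

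We next find a smooth map $F$ from a neighborhood of $X\subset\cZ^0$ to~$\cZ^1$
that is the identity on~$X$ and satisfies
\begin{equation}\label{F_e}
\Re\big\langle u_i\nabla s_i^0(v),\nabla s_i^1(\nd_xF(v))\big\rangle>0
\qquad\forall~x\in X_i,~v\in T_x\cZ^0-T_xX_i,~i\in[N],
\end{equation}
where $\lr{\cdot,\cdot}$ is a Hermitian metric on~$L_i^1$.
By Lemma~\ref{ext_lmm}, the identity of~$X$ extends near each $x\in X$.
If $x\in X_{\prt}$, then every such extension satisfies~\eqref{F_e} at~$x$.
This follows from~\eqref{align_e}, because $T_x\cZ^0=T_xX_i+T_xX_j$ for distinct $i,j\in I(x)$.
If $x\notin X_{\prt}$, we can prescribe the normal derivative so that \eqref{F_e} holds at~$x$.
In either case, \eqref{F_e} also holds near~$x$.

Embed $\cZ^1$ into a Euclidean space, and let $p$ be the retraction of a tubular neighborhood.
Combine the local extensions $F_a$ into $F=p(\sum_a\chi_aF_a)$ with a partition of unity.
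Along~$X$, all $F_a$ agree, and so $\nd F=\sum_a\chi_a\nd F_a$.
Thus, $F$ satisfies~\eqref{F_e}.
In particular, it is a local diffeomorphism near~$X$.
By~(S1) applied to the sheaf of its local inverses,
$F$ identifies neighborhoods of~$X$ in $\cZ^0$ and~$\cZ^1$.

Extend the $u_i$ and $g$ over such a neighborhood.
The ratio of the two sides of~\eqref{Phig_e} equals~1 on~$X$, so it has a logarithm near~$X$.
Adding this logarithm to~$g$, we can assume that \eqref{Phig_e} holds near~$X$.
We identify $L_i^0$ with $L_i^1$ by~$u_i$ and set
$$s_i^t=(1-t)s_i^0+ts_i^1,\qquad \Phi^t=\mathrm e^{tg}\,\Phi^0.$$
By~\eqref{F_e}, $s_i^t$ vanishes transversely along~$X_i$ for all $t\in\bI$.
By alignment, it does not vanish on $X-X_i$.
These data thus form a path of thickenings on a smaller neighborhood of~$X$.
\end{proof}

\section{Main construction}\label{constr_sec}

We now put a symplectic form on a thickening and turn
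$\pi=\Phi(s_1\otimes\ldots\otimes s_N)$ into a smoothing.
We do this for paths of thickenings.
Constant paths suffice for the existence part of Theorem~\ref{main_thm}.

\subsection{Setup and notation}\label{setup_subs}

Given a thickening, fix a complete Riemannian metric on~$\cZ$ and
Hermitian metrics and compatible connections on the~$L_i$.
In a local unitary frame, $\ze_i=\nabla s_i$ is a complex-valued 1-form.
The real forms
$$\alpha_i=\frac12\Im(\ov{s_i}\,\ze_i),\qquad
\beta_i=\frac{\fI}2\,\ze_i\w\ov{\ze_i},\qquad \beta_J=\bigwedge_{j\in J}\beta_j$$
do not depend on the frames.
With $\kappa_i$ denoting the curvature of~$L_i$,
\begin{equation}\label{dalpha_e}
\nd\alpha_i=\beta_i+\frac12|s_i|^2\Im\kappa_i.
\end{equation}

Let $x\in X$.
The covectors $\ze_i$ with $i\in I(x)$ do not depend on the connections and
map $T_x\cZ$ onto~$\C^{I(x)}$.
Suppose $\wt\om$ is a 2-form on~$\cZ$ whose restriction to~$X$ is an SC symplectic structure
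deformation equivalent to~$\om$.
For $i\in J\subset I(x)$, Definition~\ref{SCD_dfn} says that
$\wt\om^{\,n+1-|J|}\w\beta_{J-i}$ is a positive multiple of $\wt\om^n$ on~$T_xX_i$.
Wedging with~$\beta_i$, we see that there is an orientation of $T_x\cZ$,
independent of~$\wt\om$, such that
\begin{equation}\label{SC_e}
\wt\om^{\,n+1-|J|}\w\beta_J>0\qquad\forall~J\subset I(x),~J\ne\emptyset.
\end{equation}
Conversely, a closed 2-form satisfying~\eqref{SC_e} for all $x\in X$
restricts to an SC symplectic structure on~$X$.

\begin{dfn}\label{tame_dfn}
A closed 2-form $\Om$ on a thickening is \textsf{tame} if
\begin{equation}\label{tame_e}
\Om^{n+1-k}\w\bigwedge_{l=1}^k\frac{\fI}2\,\xi_l\w\ov{\xi_l}>0
\end{equation}
for every $x\in X$, every $k\ge0$, and all linearly independent $\xi_1,\ldots,\xi_k$
in the complex span of the covectors $\ze_i|_x$ with $i\in I(x)$.
\end{dfn}

In other words, $\Om$ is symplectic and correctly oriented on the preimage in $T_x\cZ$
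of every complex subspace of~$\C^{I(x)}$.
In particular, $\Om$ is symplectic near~$X$, and $\{X_i\}$ is an SC symplectic divisor there.

Noncompactness is handled by a small positive continuous function~$\de$ on~$\cZ$.
Suppose $\cZ$ is covered by open sets $U$ with constants $c_U>0$ such that
some conclusion holds at $x\in U$ whenever $\de(x)\le c_U$.
Averaging the $c_U$ with a partition of unity gives a function $\de$ for which
the conclusion holds everywhere.
It is thus enough to determine the required size of~$\de$ locally.
We denote by $\cR(\de)$ the convex set of smooth functions $r:\cZ\lra[0,\infty)$ such that
$$r|_X>0,\qquad r+|\nd r|\le\de.$$

\begin{lmm}\label{cut_lmm}
Let $\de$ be a positive continuous function on~$\cZ$.
\begin{enumerate}
\item For each $i\in[N]$, there is a smooth function $h_i:\cZ\lra[0,\infty)$ such that
$$h_i\ge1/\de~~\text{on}~X_i,\qquad |s_i|\big(h_i+|\nd h_i|\big)\le\de~~\text{on}~\cZ.$$
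\item The set $\cR(\de)$ contains functions supported in any given neighborhood of~$X$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $(\chi_a)_{a\ge1}$ be a locally finite partition of unity with compact supports,
and let $\de_a$ be the minimum of~$\de$ on the support of~$\chi_a$.
Let $\psi:\R\lra\bI$ be a smooth function equal to~1 on $(-\infty,-2]$
and to~0 on $[-1,\infty)$.
The function $\psi_T=\psi(T^{-1}\ln|s_i|)$ equals~1 near~$X_i$ and satisfies
$$|s_i|\,\psi_T\le\mathrm e^{-T},\qquad
|s_i|\,|\nd\psi_T|\le T^{-1}|\nabla s_i|\max|\psi'|.$$
For large $T_a$, the function $f_a=\de_a^{-1}\chi_a\psi_{T_a}$ thus satisfies
$|s_i|(f_a+|\nd f_a|)\le2^{-a}\de_a$.
We take $h_i=\sum_af_a$.

For~(2), choose the partition so that all supports meeting~$X$ lie in the given neighborhood.
Sum the corresponding $\chi_a$ with sufficiently small positive coefficients.
\end{proof}

\subsection{Symplectic structure}\label{symp_subs}

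\begin{lmm}\label{closed_lmm}
Let $\cZ$ be a thickening.
Every path of closed 2-forms $\om_t$ on~$X$ extends to a path of closed 2-forms
on a neighborhood of~$X$ in~$\cZ$.
\end{lmm}

\begin{proof}
Let $\cA^k$ be the restriction to~$X$ of the sheaf of paths of $k$-forms on~$\cZ$
that pull back to zero on every~$X_i$.
These sheaves are fine.
In a ball centered at a point of~$X$ in which the $X_i$ are coordinate subspaces,
the radial homotopy operator of the Poincar\'e lemma commutes with pullback to the~$X_i$.
Hence, $0\lra\cA^0\lra\cA^1\lra\ldots$ is exact.
Let $\wt\om_t$ be any extension of~$\om_t$, as in Lemma~\ref{ext_lmm}.
Then $\nd\wt\om_t$ is a closed section of~$\cA^3$.
By (S2) and~(S1), $\nd\wt\om_t=\nd\eta_t$ near~$X$ for a section $\eta_t$ of~$\cA^2$.
The path $\wt\om_t-\eta_t$ is as required.
\end{proof}

\begin{prp}\label{symp_prp}
Let $(\cZ,(L_i,s_i^t),\Phi^t)$ be a path of thickenings.
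Let $\wt\om_t$ be a path of closed 2-forms on~$\cZ$ restricting to SC symplectic structures
on~$X$ deformation equivalent to~$\om$.
There is a path of 1-forms $\mu_t$ on~$\cZ$ such that the forms
$\Om_{t,\tau}=\wt\om_t+\tau\,\nd\mu_t$ have the following properties.
\begin{enumerate}
\item For all $t,\tau\in\bI$, the form $\Om_{t,\tau}$ restricts to an SC symplectic structure on~$X$.
\item For all $t\in\bI$, the form $\Om_{t,1}$ is tame on the $t$-th thickening.
\item If $t\in\{0,1\}$ and $\wt\om_t$ is tame, then $\Om_{t,\tau}$ is tame for all $\tau\in\bI$.
\end{enumerate}
\end{prp}

The proof reduces to linear algebra.
Let $V$ be an oriented real vector space of dimension $2n+2$,
$A\subset[N]$ a nonempty subset, and $(\ze_j)_{j\in A}:V\lra\C^A$ a real-linear surjection.
Define $\beta_j$ and $\beta_J$ as above.
We call a 2-form on~$V$ \textsf{positive} if it satisfies~\eqref{SC_e}
for all nonempty $J\subset A$.
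For $I\subset A$, we call it \textsf{$I$-tame} if it satisfies~\eqref{tame_e}
for the complex span of the $\ze_i$ with $i\in I$.
Both conditions are open, the second by the compactness of Grassmannians.

\begin{lmm}\label{lin_lmm}
Let $\eta_0$ be a positive 2-form on~$V$.
There are a neighborhood $\cU$ of~$\eta_0$ and $K>0$ such that,
for all $\eta\in\cU$ and $h_j\ge0$, the form $\Om=\eta+\sum_{j\in A}h_j\beta_j$ is
\begin{enumerate}
\item positive;
\item $I$-tame if $\emptyset\ne I\subset A$ and $h_i\ge K$ for all $i\in I$;
\item $A$-tame if $\eta_0$ is $A$-tame.
\end{enumerate}
\end{lmm}

\begin{proof}
For a complex-valued form~$\gamma$, let $\lr{\Om,\gamma}$ be the top-degree part of
$\mathrm e^{\Om}\w\gamma$, divided by a fixed positive volume form.
Since $\beta_j\w\beta_j=0$, we have
$\mathrm e^{\Om}=\mathrm e^{\eta}\w\prod_j(1+h_j\beta_j)$.
Thus,
\begin{equation}\label{expand_e}
\lr{\Om,\gamma}=\sum_{S\subset A}\Big(\prod_{j\in S}h_j\Big)\lr{\eta,\beta_S\w\gamma}.
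\end{equation}
The inequality~\eqref{tame_e} says that $\lr{\Om,\gamma}>0$ for
$\gamma=\bigwedge_l\frac{\fI}2\xi_l\w\ov{\xi_l}$.
For such a~$\gamma$, the form $\beta_S\w\gamma$ is either zero or again of this type.
This gives~(3), with $\cU$ consisting of $A$-tame forms.

For $J,J'\subset A$ with $|J|=|J'|=k$, let $\ze_J=\bigwedge_{j\in J}\ze_j$ and
$\gamma_{JJ'}=c_k\,\ze_J\w\ov{\ze_{J'}}$, where the constant $c_k$ is such that
$\gamma_{JJ}=\beta_J$.
Choose $\cU$ and $c,C>0$ so that, for all $\eta\in\cU$,
$$\lr{\eta,\beta_J}\ge c\quad\forall~J\ne\emptyset,\qquad
\big|\lr{\eta,\beta_S\w\gamma_{JJ'}}\big|\le C\quad\forall~S,J,J'.$$
Let $p_J=\prod_{j\in A-J}(1+h_j)$.
The form $\beta_S\w\gamma_{JJ'}$ vanishes if $S$ meets $J\cup J'$.
Hence, \eqref{expand_e} gives
\begin{equation}\label{bounds_e}
\lr{\Om,\beta_J}\ge c\,p_J~~\text{if}~J\ne\emptyset,\qquad
\lr{\Om,1}\ge c(p_{\emptyset}-1)-C,\qquad
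\big|\lr{\Om,\gamma_{JJ'}}\big|\le C\,p_{J\cup J'}.
\end{equation}
The first inequality is~(1).

Let $K=2^NC/c$, and let $I$ be as in~(2).
Since $p_{\emptyset}\ge1+K$, the second inequality gives~\eqref{tame_e} for $k=0$.
For $k\ge1$, write $\xi_1\w\ldots\w\xi_k=\sum_Ja_J\ze_J$,
with $J$ running over the $k$-element subsets of~$I$.
Then $\gamma=\sum_{J,J'}a_J\ov{a_{J'}}\gamma_{JJ'}$.
If $J\ne J'$, then $(1+K)p_{J\cup J'}\le\min(p_J,p_{J'})$.
Using~\eqref{bounds_e} and $2|a_Ja_{J'}|\le|a_J|^2+|a_{J'}|^2$, we obtain
$$\lr{\Om,\gamma}\ge\Big(c-\frac{2^NC}{1+K}\Big)\sum_J|a_J|^2p_J>0.$$
This establishes~(2).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{symp_prp}}]
Let $h_i$ be the functions of Lemma~\ref{cut_lmm} for the sections~$s_i^0$
and a function~$\de$ to be determined.
With $\alpha_i^t$ and $\beta_i^t$ denoting the forms associated with~$s_i^t$, set
$$\mu_t=\sum_{i=1}^Nh_i\alpha_i^t.$$
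Fix $(x_0,t_0)\in X\times\bI$ and let $A=I(x_0)$.
Near $(x_0,t_0)$, the ratios $|s_i^t|/|s_i^0|$ are bounded,
and $|s_j^0|$ is bounded away from zero for $j\notin A$.
By~\eqref{dalpha_e} and Lemma~\ref{cut_lmm},
$$\nd\mu_t=\sum_{i\in A}h_i\beta_i^t+e_t,\qquad |e_t|\le C\de,$$
where $C$ is independent of~$\de$ and the~$h_i$.

The forms $\nabla s_i^t$ with $i\in A$ define a surjection onto~$\C^A$
at all $(x,t)$ near $(x_0,t_0)$.
We can thus identify $T_x\cZ$ with $V=T_{x_0}\cZ$, smoothly in $(x,t)$,
so that these forms become constant.
By~\eqref{SC_e}, the form $\eta_0=\wt\om_{t_0}|_{x_0}$ is positive.
Let $\cU$ and $K$ be as in Lemma~\ref{lin_lmm}, and write
$$\Om_{t,\tau}=(\wt\om_t+\tau e_t)+\sum_{i\in A}\tau h_i\beta_i^t.$$
Suppose $(x,t)\in X\times\bI$ is close to $(x_0,t_0)$ and $\de(x)$ is less than
a suitable constant.
Then $\wt\om_t+\tau e_t$ lies in~$\cU$, and $h_i(x)\ge K$ for all $i\in I(x)\subset A$.
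Lemma~\ref{lin_lmm} with $I=I(x)$ gives (1) and~(2) at $(x,t)$.
If $t=t_0$, it also gives~(3).

Finitely many values of~$t_0$, including $0$ and~$1$, suffice to cover $\{x_0\}\times\bI$
by these neighborhoods.
All three claims thus hold near~$x_0$ wherever $\de$ is less than some positive constant.
\end{proof}

\subsection{Construction of fibration}\label{fibr_subs}

For a path of thickenings and $r\in\cR(\de)$, define
$$\pi_t=\Phi^t(s_1^t\otimes\ldots\otimes s_N^t),\qquad
\cZ_{t,r}=\big\{|\pi_t|<r^N\big\}\subset\cZ,\qquad
\pi_{t,r}=\pi_t/r^N:\cZ_{t,r}\lra\D.$$
The set $\cZ_{t,r}$ is an open neighborhood of $X=\pi_t^{-1}(0)$.
If $X$ is compact, $r$ can be taken constant near~$X$.
The fibers of $\pi_{t,r}$ close to~$X$ are then just level sets of~$\pi_t$.

\begin{prp}\label{fibr_prp}
Let $\Om_t$ be a path of tame forms on a path of thickenings.
If $\de$ is sufficiently small, then
\begin{enumerate}
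\item $(\cZ_{t,r},\Om_t,\pi_{t,r})$ is a smoothing of $(X,\Om_t|_X)$
for all $t\in\bI$ and $r\in\cR(\de)$;
\item the deformation equivalence class of $(\pi_{t,r}^{-1}(\la),\Om_t)$ is independent of
$t\in\bI$, $r\in\cR(\de)$, and $\la\in\D-\{0\}$.
\end{enumerate}
\end{prp}

\begin{proof}
We take $\de\le1$ and determine its size near each $x_0\in\cZ$.
If $x_0\notin X$, then $|\pi_t|$ is bounded away from zero near~$x_0$.
For small~$\de$, a neighborhood of~$x_0$ is then disjoint from all~$\cZ_{t,r}$.

Suppose $x_0\in X$ and let $A=I(x_0)$.
Below, $c$ and $C$ denote positive constants independent of $t$, $r$, and~$\de$.
In local frames,
$$\pi_t=f_t\prod_{i\in A}z_i^t,$$
where $z_i^t$ represents $s_i^t$ and $f_t$ is nowhere zero.
At~$x_0$, the differentials $\nd z_i^t$ are nonzero multiples of the covectors~$\ze_i$.
We apply~\eqref{tame_e} with $k=0,1$, and use the compactness of~$\bI$
and of the unit sphere in~$\C^A$.
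This gives $c>0$ and a neighborhood~$U$ of~$x_0$ on which every $\Om_t$ is nondegenerate
and the following holds.
If
\begin{equation}\label{xi_e}
\xi=\sum_{i\in A}a_i\,\nd z_i^t+\nu:T_x\cZ\lra\C,\qquad
x\in U,\quad a\in\C^A-\{0\},\quad|\nu|\le c|a|,
\end{equation}
then $\Om_t$ is nondegenerate on $\ker\xi$, and $\xi$ has a right inverse of norm
at most $1/(c|a|)$.

Let $x\in U$ be a point with $0<|\pi_t|<r^N$.
The covector $\xi=\nd\ln\pi_{t,r}$ has
$$a_i=1/z_i^t,\qquad \nu=\nd\ln f_t-N\,\nd r/r.$$
Since $\prod_{i\in A}|z_i^t|\le Cr^N\le Cr^{|A|}$, we have $|a|\ge1/(Cr)$.
On the other hand,
$$|\nu|\le C(r+|\nd r|)/r\le C\de/r.$$
For small~$\de$, the covector $\xi$ thus satisfies~\eqref{xi_e}.
It follows that $\pi_{t,r}$ is a submersion at~$x$, that its fiber is symplectic there,
and that $\nd\ln\pi_{t,r}$ has a right inverse of norm at most~$Cr$.
The map $\pi_{t,r}$ is also a submersion along $X-X_{\prt}$,
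and $\{X_i\}$ is an SC symplectic divisor by tameness.
This proves~(1), except for the surjectivity of~$\pi_{t,r}$.

For~(2), join two triples $(t,r,\la)$ by a path with parameter $\theta\in\bI$,
along which $t$ and $r$ are affine functions of~$\theta$ and $\la$ stays in $\D-\{0\}$.
The set
$$\cY=\big\{(\theta,x)\in\bI\times\cZ:\pi_t(x)=\la\,r(x)^N\big\}$$
is closed.
The function $r$ does not vanish on~$\cY$, because $r>0$ wherever $\pi_t=0$.
The slices of $\cY$ are therefore the fibers $\pi_{t,r}^{-1}(\la)$.
Near~$\cY$, let $G=\ln(\pi_{t,r}/\la)$, so that $\cY=\{G=0\}$.
At each point of~$\cY$, let $v\in T\cZ$ be the shortest vector with $\nd G(v)=-\prt_{\theta}G$.
Then $\prt_{\theta}+v$ is a smooth vector field tangent to~$\cY$.

Since $\prt_tz_i^t$ vanishes on~$X_i$, the ratio $\prt_tz_i^t/z_i^t$ is locally bounded.
Furthermore, $|\prt_{\theta}r|\le\de$.
On~$U$, we thus have
$$|v|\le Cr\big(C+N\de/r+|\prt_{\theta}\la/\la|\big)
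\le C'\de\big(1+|\prt_{\theta}\la/\la|\big).$$
We require that $C'\de\le1$, so that $v$ is bounded on~$\cY$.
The metric is complete and $\cY$ is closed, so the flow of $\prt_{\theta}+v$
exists for all $\theta\in\bI$.
It identifies the slices of~$\cY$, and pulls back the forms $\Om_t$ to
a path of symplectic forms on the first slice.
This proves~(2).

Finally, the fibers of $\pi_{t,r}$ over small $\la$ are nonempty, because $\pi_{t,r}$
is a submersion along $X-X_{\prt}$.
By~(2), all its fibers are nonempty.
\end{proof}

\section{The smoothability criterion}\label{crit_sec}

We now prove Theorem~\ref{main_thm}.

\subsection{Necessity}\label{nec_subs}

Let $(\cZ,\Om,\pi)$ be a smoothing of $(X,\om')$, with $\om'$ deformation equivalent to~$\om$.
Co-orient each $X_i\subset\cZ$ by~$\Om$, and choose a defining pair $(L_i,s_i)$ for $(\cZ,X_i)$.
Since $\{X_i\}$ is an SC symplectic divisor, $(L_i,s_i)$ restricts to a defining pair over~$X_i^c$.
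Thus, $L=\bigotimes_iL_i$ restricts to $\cO_{X_{\prt}}(X)$.
We show that $L$ is trivial.

On $\cZ^*=\cZ-X_{\prt}$, the map $\pi$ is a submersion with symplectic fibers.
Hence, $\Om^n\w\fI\,\nd\pi\w\nd\ov\pi$ is a nowhere zero multiple of~$\Om^{n+1}$ there.
Replacing $\pi$ by $\ov\pi$ on some components of~$\cZ^*$,
we can assume that this multiple is positive.
Then $(\cZ^*\times\C,\pi)$ and $(L,s_1\otimes\ldots\otimes s_N)$ are two defining pairs for
$(\cZ^*,X-X_{\prt})$.
By Lemma~\ref{pair_lmm}, $L|_{\cZ^*}$ is trivial.

If $V$ is a closed co-oriented submanifold of codimension~4 in a manifold~$M$,
then $H^2(M,M-V;\Z)=0$ by excision and the Thom isomorphism.
The restriction $H^2(M;\Z)\lra H^2(M-V;\Z)$ is thus injective.
Removing the $X_{ij}$ from~$\cZ$ one at a time, we find that $c_1(L)=0$.
Therefore, $L$ and $\cO_{X_{\prt}}(X)$ are trivial.

\subsection{Sufficiency and independence of the choices}\label{suff_subs}

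Let $\hbar$ be a homotopy class of trivializations of $\cO_{X_{\prt}}(X)$.
Proposition~\ref{exist_prp} provides a thickening of class~$\hbar$,
and Lemma~\ref{closed_lmm} extends $\om$ to a closed form on it.
Proposition~\ref{symp_prp} for the constant path gives a tame form~$\Om$,
as in~\eqref{intro_e}, with $\Om|_X$ deformation equivalent to~$\om$.
Proposition~\ref{fibr_prp} for the constant path then gives the smoothing
\begin{equation}\label{out_e}
\big(\{|\pi|<r^N\},\,\Om,\,\pi/r^N\big),\qquad r\in\cR(\de).
\end{equation}
This proves the existence claims of Theorem~\ref{main_thm}.

It remains to compare two smoothings of the form~\eqref{out_e}.
For $k=0,1$, let $\cZ^k$ be any thickening of class~$\hbar$, and
$\Om^k$ any tame form on it with $\Om^k|_X$ deformation equivalent to~$\om$.
Let $\de^k$ be as in Proposition~\ref{fibr_prp} and $r^k\in\cR(\de^k)$.

By Proposition~\ref{uniq_prp}, the two thickenings are joined by a path
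on a common neighborhood~$U$ of~$X$.
Join $\Om^0|_X$ to $\Om^1|_X$ by a path of SC symplectic structures.
After shrinking~$U$, we can extend it to a path of closed forms $\eta_t$ by Lemma~\ref{closed_lmm}.
The path
$$\wt\om_t=\eta_t+(1-t)(\Om^0-\eta_0)+t(\Om^1-\eta_1)$$
has the same restriction to~$X$ and joins $\Om^0$ to~$\Om^1$.
Apply Proposition~\ref{symp_prp} to it.
The three paths
$$(\Om_{0,\tau})_{\tau\in\bI},\qquad(\Om_{t,1})_{t\in\bI},\qquad(\Om_{1,1-\tau})_{\tau\in\bI}$$
consist of tame forms.
Concatenating and reparametrizing them, we obtain a path of thickenings on~$U$
with tame forms, from $(\cZ^0,\Om^0)|_U$ to $(\cZ^1,\Om^1)|_U$.
Let $\de$ be the function on~$U$ that Proposition~\ref{fibr_prp} provides for this path.

Choose a neighborhood of~$X$ in~$U$ that is closed in both $\cZ^0$ and~$\cZ^1$.
By Lemma~\ref{cut_lmm}, there is a function $r\in\cR(\de)$ supported in it and so small that
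its extensions by zero lie in $\cR(\de^0)$ and~$\cR(\de^1)$.
The smoothing~\eqref{out_e} determined by $(\cZ^k,\Om^k,r)$ is then contained in~$U$.
We pass from the first given smoothing to the second in three stages:
\begin{enumerate}
\item in $\cZ^0$, move linearly from $r^0$ to~$r$;
\item in $U$, keep $r$ fixed and follow the above path;
\item in $\cZ^1$, move linearly from $r$ to~$r^1$.
\end{enumerate}
By Proposition~\ref{fibr_prp}(1), each stage is a path of smoothings.
Their total spaces contain a common neighborhood of~$X$, because $\bI$ is compact.
The germs of the two given smoothings are thus deformation equivalent.
By Proposition~\ref{fibr_prp}(2), so are their smooth fibers.
This completes the proof of Theorem~\ref{main_thm}.\qed

\begin{rmk}\label{compare_rmk}
The comparison above applies to all thickenings with tame forms, however they were obtained.
By \cite[Proposition~5.5 and the proof of Lemma~5.7]{FMZ2}, the smoothing constructed
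in that paper comes from a thickening of class~$\hbar$ in which the $X_i$
are symplectically orthogonal.
Its form is therefore tame.
Near~$X$, the construction of~\cite{FMZ2} is thus joined to the present one
by a path of thickenings with tame forms.
\end{rmk}

\end{document}
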